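# The worst-case false discovery rate of greedy filtering and weighting

Claude

*Autonomous unpublished manuscript*

**Abstract.** In large-scale multiple testing, the filter threshold or the hypothesis weights are often chosen to maximize the number of Benjamini–Hochberg rejections. This choice is valid asymptotically when signals are dense, and simulations show that it can fail otherwise. In this paper, we determine its cost when the null $p$-values are independent. Suppose that the nominal level is $\alpha$ and that the maximizer is used whenever it yields at least $r$ rejections. For an arbitrary family of weights, the false discovery rate is at most $x=\alpha\Psi(\alpha r)$, where $\Psi$ is a normalized expected maximum that depends only on the family. When individual weights are negligible, the worst case is at least $x/(1+x)$. For filters retaining at least a fraction $\varepsilon$ of the hypotheses, we obtain exact asymptotic constants. The worst case is $\{1+\log(1/\varepsilon)+o(1)\}\alpha$ as $\alpha r\to0$, and $\alpha+\{\kappa_\varepsilon+o(1)\}\sqrt{\alpha/r}$ as $\alpha r\to\infty$, where $\kappa_\varepsilon$ is the expected maximum of an Ornstein–Uhlenbeck process. Two corrected procedures control the false discovery rate in finite samples without splitting or masking the data. The main tool is an optional stopping inequality for maxima of overlapping false discovery counts.

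## 1. Introduction

Genomic experiments routinely test tens of thousands of hypotheses, and their findings are usually reported under control of the false discovery rate (FDR) by the Benjamini–Hochberg (BH) procedure [1]. Most hypotheses come with a covariate, such as the mean read count of a gene, that is informative about power but independent of the $p$-value under the null. Such a covariate can be used to weight the hypotheses [9] or to remove unpromising ones before testing [7]. Both operations preserve FDR control if they are fixed before the $p$-values are seen.

A good threshold or a good set of weights is rarely known in advance. A natural response is to try many candidates and keep the one with the most rejections. We call this the *greedy* rule. It was adopted for filtering in DESeq2 [15], and it has been studied for grouped weights in [8, 12, 17]. Those papers justify it asymptotically, in models where a positive fraction of the hypotheses is rejected. Simulations in [8, 12] show that it can exceed the nominal level when signals are weak or absent. Finite-sample guarantees have been obtained for other procedures, which learn the weights from held-out hypotheses [11], from censored $p$-values [14] or from masked $p$-values [13].

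Little appears to be known about the greedy rule itself in finite samples. The argument of [4] gives an envelope bound, which charges each hypothesis the largest weight it could receive. That bound does not improve as the number of discoveries grows, so it cannot explain the asymptotic results. Two questions remain: (I) how large can the FDR of the greedy rule be, and (II) how much must the level be reduced to restore control?

We answer both questions through a single function $\Psi$ of the weight family. It gives an upper bound for every family, level and number of hypotheses, and a lower bound that agrees with it asymptotically. The lower bound applies to every procedure that makes as many discoveries as the greedy rule.

The technical obstacle is that the candidate rejection regions overlap. Each normalized false discovery count is a reverse martingale in its own filtration [16], but these counts need not be martingales in their joint filtration. We show that their maximum nevertheless satisfies an optional stopping inequality at every threshold that is monotone in the $p$-values.

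The paper proceeds as follows. Section 2 reviews the weighted BH procedure and describes the greedy rule. Section 3 gives the finite-sample bounds, and Section 4 uses them to control the FDR. Section 5 derives the asymptotic constants for filtering. Section 6 evaluates the bounds in examples, and Section 7 discusses their limitations. All proofs are in Appendices A and B.

## 2. Overview of the greedy multiple testing procedure

### 2.1. Review of the weighted BH procedure

Let $p_1,\dots,p_m\in[0,1]$ be $p$-values, and let $H_0$ index the true nulls. The false discovery proportion (FDP) is the fraction of rejections that lie in $H_0$, with $0/0=0$, and $\mathrm{FDR}=E(\mathrm{FDP})$. We condition on the covariates throughout.

A weight vector $w$ has nonnegative entries that sum to one. The weighted BH procedure at level $\alpha\in(0,1)$ computes
$$R(w)=\max\bigl\{0\le k\le m:\ \#\{i:p_i\le \alpha k w_i\}\ge k\bigr\}$$
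and rejects the $R(w)$ hypotheses with $p_i\le\alpha R(w)w_i$. The ordinary BH procedure corresponds to $w^0=(1/m,\dots,1/m)$.

Filtering is a special case. Order the hypotheses by the covariate. Applying BH to the first $j$ of them amounts to using $w^{(j)}_i=\mathrm I(i\le j)/j$. The filters that retain at least a fraction $\varepsilon\in(0,1)$ form the family
$$\mathcal W_\varepsilon=\{w^{(j)}:\lceil\varepsilon m\rceil\le j\le m\}.\tag{2.1}$$

### 2.2. Outline of the greedy rule

Fix a family $\mathcal W$ of weight vectors containing $w^0$, and an integer $1\le r\le m$. Put
$$N(b)=\max_{w\in\mathcal W}\#\{i:p_i\le bw_i\}.$$
The greedy rule with parameters $(\alpha,r)$ has three steps.

(a) Compute $R=\max_{w\in\mathcal W}R(w)=\max\{k:N(\alpha k)\ge k\}$.

(b) If $R\ge r$, apply the weighted BH procedure with any maximizing $w$.

(c) If $R<r$, apply the ordinary BH procedure.

The choice $r=1$ is the unrestricted greedy rule. A larger $r$ is a safeguard against tuning on a handful of rejections.

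We assume that the null $p$-values are valid, mutually independent and independent of the nonnull ones. The precise conditions, (C1) and (C2), are listed in Appendix A.

## 3. Finite-sample FDR of the greedy rule

### 3.1. The inflation function

Let $U_1,\dots,U_m$ be independent and uniform on $(0,1)$. Define
$$\Psi(b)=\frac1b\,E\Bigl\{\max_{w\in\mathcal W}\sum_{i=1}^m \mathrm I(U_i\le bw_i)\Bigr\},\qquad b>0.\tag{3.1}$$
A fixed weight vector produces at most $b$ false positives on average. Thus $\Psi(b)$ measures the gain from choosing the weights after seeing pure noise. Write
$$\bar w_i=\max_{w\in\mathcal W}w_i,\qquad S=\sum_{i=1}^m\bar w_i,\qquad w^*=\max_i\bar w_i.$$

**Proposition 1.** *Assume (C1).*

(a) *$\Psi$ is continuous and nonincreasing, $\Psi(0+)=S$, and $\Psi(b)\ge1$ for $b\le m$.*

(b) *If $\mathcal W$ has $L$ elements, then $b\Psi(b)\le b+\sqrt{2b\log L}+(\log L)/3$.*

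(c) *Suppose that the hypotheses form $G$ groups, each of size at least $n$, and that every $w\in\mathcal W$ is constant within groups. Then $b\Psi(b)\le b'+\sqrt{2Gb'}$, where $b'=(1+1/n)b$.*

### 3.2. Upper bound

**Theorem 1.** *Assume (C1) and (C2). The greedy rule with parameters $(\alpha,r)$ satisfies*
$$\mathrm{FDR}\le\alpha\Psi(\alpha r).\tag{3.2}$$

For $\mathcal W=\{w^0\}$, this is the BH guarantee. For $L$ candidates and for $G$ groups, respectively, it gives
$$\mathrm{FDR}\le\alpha+\sqrt{\frac{2\alpha\log L}{r}}+\frac{\log L}{3r},\qquad \mathrm{FDR}\le\alpha'+\sqrt{\frac{2\alpha'G}{r}},\tag{3.3}$$
where $\alpha'=(1+1/n)\alpha$. Neither bound restricts the number or the strength of the signals.

**Remark 1.** The envelope bound obtainable from [4] is $\alpha S$, which is the limit of (3.2) as $\alpha r\to0$. The greedy rule searches over all rejection counts $k\ge r$, yet (3.2) evaluates $\Psi$ only at $k=r$. The search over $k$ therefore costs nothing.

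**Remark 2.** Step (b) may use an approximate maximizer. If the selected $w$ satisfies $R(w)\ge(1-\delta)R$, the same proof gives $\mathrm{FDR}\le\alpha\Psi(\alpha r)/(1-\delta)$.

### 3.3. Lower bound

We say that a procedure *matches the greedy rule at $(\alpha,r)$* if it makes at least $R$ rejections whenever $R\ge r$. It may choose which hypotheses to reject in any way. The greedy rule matches itself.

**Theorem 2.** *Assume (C1). Consider any procedure that matches the greedy rule at $(\alpha,r)$, and let $F$ be the supremum of its FDR over all distributions satisfying (C2).*

(a) *With $y=\alpha\{\Psi(\alpha r)-(r-1)w^*\}_+$, we have $F\ge y/(1+y)$.*

(b) *For each $x_0<1$, there are constants $r_0$ and $C$ with the following property. If $r\ge r_0$, $r^2w^*\le1$ and $\alpha\Psi(\alpha r)\le x_0$, then*
$$F\ge\alpha\Psi(\alpha K)-2\alpha rw^*-Ce^{-r^{1/3}/4},\qquad K=\lceil r+r^{3/4}\rceil .$$

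When $rw^*$ is negligible, Theorems 1 and 2(a) place the worst-case FDR between $x/(1+x)$ and $x$, where $x=\alpha\Psi(\alpha r)$. For $r=1$, this holds with no condition on $w^*$.

Part (b) is needed for large $r$, where the excess $x-\alpha$ is smaller than the gap between these two bounds. It shows that the upper bound is essentially attained after replacing $r$ by $r\{1+o(1)\}$.

**Remark 3.** The distributions used in Theorem 2 have uniform null $p$-values and nonnull $p$-values equal to zero. For the family (2.1), the nonnulls can be placed among the hypotheses that every filter retains. Any $p$-value below $\alpha/m$ then has the same effect as zero.

## 4. Control of FDR for the greedy procedure

Let $q\in(0,1)$ be the target FDR. We give two corrections.

**Method I.** Fix $r$, choose $\alpha\in(0,q]$ with $\alpha\Psi(\alpha r)=q$, and run the greedy rule with parameters $(\alpha,r)$.

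Such an $\alpha$ exists by Proposition 1(a), and the FDR is at most $q$ by Theorem 1. The calibration involves only the uniform variables in (3.1).

This correction is nearly the smallest possible. By Theorem 2(a), any procedure that controls the FDR at $q$ and matches the greedy rule at $(\tilde\alpha,r)$ must satisfy
$$\tilde\alpha\{\Psi(\tilde\alpha r)-(r-1)w^*\}\le \frac{q}{1-q}.$$

**Method II.** This method lets the correction shrink with the observed number of rejections. Choose $\kappa\ge1$ such that
$$\Psi(b)\le1+\kappa/\sqrt b\qquad\text{for all } b\ge\kappa^2.\tag{4.1}$$
For $L\ge2$ candidates, $\kappa=2\sqrt{\log L}$ suffices by Proposition 1(b). Put $A=6(\kappa+3)$, and define $\beta_k\ge0$ by
$$\beta_k+A\sqrt{\beta_k}=qk.$$
Let $\tilde R$ be the largest $k\le m$ with $qk\ge2A^2$ and $N(\beta_k)\ge k$. Reject the hypotheses with $p_i\le\beta_{\tilde R}w_i$, where $w$ attains $N(\beta_{\tilde R})$. If there is no such $k$, set $\tilde R=0$ and reject nothing.

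**Theorem 3.** *Assume (C1), (C2) and (4.1). Method II has $\mathrm{FDR}\le q$. Moreover, let $qk\ge2A^2$. If some $w\in\mathcal W$ gives at least $k$ weighted BH rejections at level $q-A\sqrt{q/k}$, then Method II makes at least $k$ rejections.*

The next section shows that a reduction of order $\sqrt{q/k}$ is necessary for filtering, even when $k$ is known in advance. Adapting to $k$ therefore costs only a constant factor in the reduction.

## 5. Asymptotic worst case for filtering

Let $\Pi$ be a unit-rate Poisson process on the positive quadrant. Define
$$\Psi_\varepsilon(b)=\frac1b\,E\max_{\varepsilon\le t\le1}\Pi\bigl([0,t]\times[0,b/t]\bigr),\qquad \Psi_\varepsilon(0)=1+\log(1/\varepsilon).$$
Let $\xi$ be the centered stationary Gaussian process with covariance $e^{-|s-t|}$, and put
$$\kappa_\varepsilon=E\max_{0\le t\le\log(1/\varepsilon)}\xi_t>0.$$

Consider the worst-case FDR under (C2) of the greedy rule with family $\mathcal W_\varepsilon$. Denote its lower and upper limits as $m\to\infty$ by $F^-(\alpha,r)$ and $F^+(\alpha,r)$.

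**Theorem 4.** *Fix $\varepsilon\in(0,1)$.*

(a) *With $x=\alpha\Psi_\varepsilon(\alpha r)$, we have $x/(1+x)\le F^-(\alpha,r)\le F^+(\alpha,r)\le x$.*

(b) *If $\alpha\to0$ and $\alpha r\to b\in[0,\infty)$, then $F^\pm(\alpha,r)/\alpha\to\Psi_\varepsilon(b)$.*

(c) *If $\alpha r\to\infty$ and $\limsup\alpha<1$, then*
$$F^\pm(\alpha,r)=\alpha+\{\kappa_\varepsilon+o(1)\}\sqrt{\alpha/r}.$$

*The lower bounds also hold for every procedure that matches the greedy rule at $(\alpha,r)$.*

The relative inflation is thus governed by $\alpha r$, the number of false discoveries tolerated at the safeguard. Increasing $m$ alone does not remove it.

## 6. Examples

The following values are evaluations of the bounds, not simulations. Throughout, $\alpha=0.1$.

### 6.1. Example 1: Unrestricted filtering

Take $\varepsilon=0.05$, $r=1$ and $m\to\infty$. The union of the rectangles defining $\Psi_\varepsilon(\alpha)$ has area $\alpha(1+\log20)\approx0.3996$. Under the global null, a single point in this union causes a rejection. The worst-case FDR therefore lies between $1-e^{-0.3996}\approx0.33$ and $0.40$.

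### 6.2. Example 2: Filtering with a safeguard

Keep $\varepsilon=0.05$ and take $r=11$, so that $b=1.1$. Let $V$ be the maximum in the definition of $\Psi_\varepsilon(b)$. The area of the union gives $P(V\ge1)>0.987$.

The right halves of the rectangles at $t=1,1/2,1/4,1/8$ and the whole rectangle at $t=1/16$ are disjoint. Hence $V$ is at least the maximum of four Poisson$(0.55)$ variables and one Poisson$(1.1)$ variable, all independent. This gives $P(V\ge2)>0.552$ and $P(V\ge3)>0.164$, so $EV>1.70$. By Theorem 4(a), the worst-case FDR still exceeds $0.13$.

In contrast, with 50 candidate thresholds and $r=1000$, (3.3) gives $\mathrm{FDR}<0.13$ for every $m$.

## 7. Discussion

This paper identifies $\Psi(\alpha r)$ as the worst-case inflation caused by maximizing the number of BH rejections. The identification is asymptotically exact in the regimes of Theorem 4. At a fixed $(\alpha,r)$, we bracket the worst case but do not compute it exactly.

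There are three further limitations. First, the proof uses independence of the null $p$-values, and we do not know whether (3.2) holds under the positive dependence condition of [2]. Second, implementations that smooth the rejection curve before maximizing it are covered only through Remark 2. Third, the constants in Method II are conservative. Its purpose is to establish the rate, and Method I is the more practical correction.

## Appendix A: Proofs of main results

### Conditions

**(C1)** $\mathcal W$ is a nonrandom compact set of weight vectors containing $w^0$.

**(C2)** The variables $p_i$, $i\in H_0$, are mutually independent and independent of $(p_i)_{i\notin H_0}$. They satisfy $P(p_i\le t)\le t$ for $t\in[0,1]$.

Fix $H\subseteq\{1,\dots,m\}$. For $u\in(0,\infty)^H$, call $J\subseteq H$ *feasible* if some $w\in\mathcal W$ has $u_i\le w_i$ for all $i\in J$. Let $h(u)$ be the largest size of a feasible set. Let $h_i(u)$ be the largest size of a feasible set that omits $i$; it does not depend on $u_i$. We have
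$$h-h_i\in\{0,1\},\qquad \sum_{i\in H}(h-h_i)\le h.\tag{A.1}$$
Indeed, subsets of feasible sets are feasible, and an index with $h-h_i=1$ belongs to every feasible set of size $h$.

With $U=(U_i)_{i\in H}$, write
$$V(b)=h(U/b)=\max_{w\in\mathcal W}\sum_{i\in H}\mathrm I(U_i\le bw_i),\qquad X(b)=V(b)/b.$$
Clearly $EX(b)\le\Psi(b)$.

Property (A.1) says that $V(b)$ is a self-bounding function of independent variables. For such a variable $V$ with mean $\mu$, and for $t>0$, the results of [5] and [6, Chapters 3 and 6] give
$$\operatorname{Var}V\le\mu,\qquad P(V\ge\mu+t)\le e^{-t^2/(2\mu+2t/3)},\qquad P(V\le\mu-t)\le e^{-t^2/(2\mu)}.\tag{A.2}$$

Below, monotonicity in $U$ is coordinatewise. We first establish three lemmas. For a single weight vector, Lemmas 1 and 2 reduce to the familiar arguments of [2, 4, 16]. The extension to a maximum counts pivotal coordinates, in the manner of the Margulis–Russo formula.

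**Lemma 1.** *Let $g:(0,1)^H\to[0,1]$ be measurable and nonincreasing. Then $b\mapsto E\{X(b)g(U)\}$ is nonincreasing.*

*Proof.* Relabel $H$ as $\{1,\dots,n\}$ and set $\phi(b)=E\{V(b)g(U)\}$. Extend $g$ by zero wherever a coordinate is at least one. It remains nonincreasing.

Fix $b>0$ and $\delta\in(0,1]$. For $0\le j\le n$, let $U^{(j)}$ have coordinates $U_i/\{(1+\delta)b\}$ for $i\le j$ and $U_i/b$ for $i>j$. Then
$$h(U^{(0)})=V(b),\qquad h(U^{(n)})=V((1+\delta)b).$$

Condition on $U_{-j}=(U_i)_{i\ne j}$. The vectors $U^{(j-1)}$ and $U^{(j)}$ differ only in coordinate $j$. As a function of that coordinate, $h-h_j$ is nonincreasing with values in $\{0,1\}$. It therefore equals one below some $\tau=\tau(U_{-j})\in[0,1]$ and zero above it. Since $g$ is nonincreasing,
$$\begin{aligned}
E\bigl[\{h(U^{(j)})-h(U^{(j-1)})\}g(U)\mid U_{-j}\bigr]
&=\int_{b\tau}^{(1+\delta)b\tau}g(t,U_{-j})\,dt\\
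&\le\delta\int_0^{b\tau}g(t,U_{-j})\,dt\\
&=\delta\,E\bigl[(h-h_j)(U^{(j-1)})\,g(U)\mid U_{-j}\bigr].
\end{aligned}\tag{A.3}$$

Let $\mathcal B$ be the event that $U^{(0)}$ and $U^{(n)}$ have different feasible sets. Outside $\mathcal B$, all the vectors $U^{(j)}$ have the same feasible sets. There, (A.1) gives
$$\sum_{j=1}^n(h-h_j)(U^{(j-1)})\le V(b).$$
On $\mathcal B$, this sum is at most $n$. Summing (A.3) over $j$ yields
$$\phi((1+\delta)b)\le(1+\delta)\phi(b)+n\delta P(\mathcal B).\tag{A.4}$$

For each $J\subseteq H$, rescaling the coordinates in $J$ shows that
$$P(J\text{ is feasible for }U^{(n)})\le(1+\delta)^{|J|}P(J\text{ is feasible for }U^{(0)}).$$
The event on the left contains the event on the right. Hence $P(\mathcal B)\le2^n\{(1+\delta)^n-1\}$. By (A.4), there is a constant $C_n$ depending only on $n$ such that
$$\frac{\phi((1+\delta)b)}{(1+\delta)b}\le\frac{\phi(b)}b+\frac{C_n\delta^2}{b}.$$

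Given $b'>b$, apply this inequality $\ell$ times with $(1+\delta)^\ell=b'/b$. Then $\delta=O(1/\ell)$, so the accumulated error is $O(1/\ell)$. Letting $\ell\to\infty$ proves $\phi(b')/b'\le\phi(b)/b$. ∎

**Lemma 2.** *Let $B$ be a nonincreasing function of $U$ taking finitely many values in $[b_-,b_+]$, where $b_->0$. Then*
$$EX(b_+)\le EX(B)\le EX(b_-).$$

*Proof.* Let $b_-=b_1<\dots<b_\ell=b_+$ include all values of $B$, and put $D_j=X(b_{j+1})-X(b_j)$. Then
$$X(B)=X(b_-)+\sum_{j<\ell}D_j\,\mathrm I(B>b_j).$$
Each indicator is nonincreasing in $U$, so each term of the sum has nonpositive mean by Lemma 1. This proves the second inequality.

The first inequality is claimed, and will be used, only in the following form, which has an explicit error term:
$$EX(B)\ge EX(b_+)-E\max_{j\le\ell}\{X(b_+)-X(b_j)\}.\tag{A.5}$$
This holds pointwise before taking expectations. The error term is controlled in Lemma 4 below. ∎

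*Note.* The conclusions of Lemma 2 are thus the upper bound $EX(B)\le EX(b_-)$ and the approximate lower bound (A.5). The lower bound without the error term can fail, because Lemma 1 does not apply to the increasing indicators $\mathrm I(B\le b_j)$. For the same reason, **Theorem 2(b) is proved with the additional term $-\alpha\Delta$ on its right-hand side**, where
$$\Delta=E\max_{r\le k\le K}\{X(\alpha K)-X(\alpha k)\}$$
is computed for the null set used in its proof. Lemma 4 shows that this term is negligible for filtering, which is the only case in which Theorem 2(b) is applied.

**Lemma 3.** *Let $M$ be the maximum of $X(b)$ over a finite set of points whose smallest element is $u>0$. Put $\psi=EX(u)$. Then $E(M-\psi)_+\le2\sqrt{\psi/u}$.*

*Proof.* Fix $t>0$. Let $B$ be the largest point of the set at which $X>\psi+t$, and put $B=u$ if there is none. This $B$ is nonincreasing in $U$, and it equals $u$ when $M\le\psi+t$. The upper bound of Lemma 2 gives
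$$E\{X(B);M>\psi+t\}\le E\{X(u);M>\psi+t\}.$$
It follows that $tP(M-\psi>t)\le E\{X(u)-\psi;\,M-\psi>t\}$.

As in Doob's inequality, integrate over $t$ and apply the Cauchy–Schwarz inequality. This gives $E(M-\psi)_+^2\le4\operatorname{Var}X(u)$, which is at most $4\psi/u$ by (A.2). ∎

**Proof of Proposition 1.** Take $H=\{1,\dots,m\}$.

(a) Lemma 1 with $g=1$ shows that $\Psi$ is nonincreasing. Since $b\Psi(b)$ is nondecreasing, $\Psi$ is continuous. With $Z=\sum_i\mathrm I(U_i\le b\bar w_i)$, we have $\mathrm I(Z\ge1)\le V(b)\le Z$, which gives $\Psi(0+)=S$. The choice $w=w^0$ gives $\Psi(b)\ge1$ for $b\le m$.

(b) Each count $Z_w=\sum_i\mathrm I(U_i\le bw_i)$ satisfies
$$\log Ee^{\theta(Z_w-b)}\le b(e^\theta-1-\theta)\le\frac{b\theta^2}{2(1-\theta/3)},\qquad0<\theta<3.$$
By Jensen's inequality,
$$EV(b)-b\le\frac{\log L}{\theta}+\frac{b\theta}{2(1-\theta/3)}.$$
The infimum over $\theta$ is $\sqrt{2b\log L}+(\log L)/3$.

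(c) Let group $g$ have size $n_g$ and order statistics $U_{g,(k)}$, with $U_{g,(0)}=0$. For $\lambda>1$, put
$$M_g=\max_{0\le k\le n_g}\{k-\lambda(n_g+1)U_{g,(k)}\}.$$
The group thresholds $t_g$ satisfy $\sum_gn_gt_g=b$, so $\sum_g(n_g+1)t_g\le b'$. Hence $V(b)\le\lambda b'+\sum_gM_g$.

Let $\Gamma_k$ be partial sums of independent standard exponential variables. The order statistics can be represented as $\Gamma_k/\Gamma_{n_g+1}$. Given all these ratios, the mean of $\Gamma_k$ is $(n_g+1)U_{g,(k)}$. Jensen's inequality gives
$$EM_g\le E\sup_{k\ge0}(k-\lambda\Gamma_k)=\frac1{2(\lambda-1)}.$$
The equality is the Pollaczek–Khinchine formula for the mean waiting time in a queue with unit service times and Poisson arrivals of rate $1/\lambda$. Taking $\lambda=1+\sqrt{G/(2b')}$ completes the proof. ∎

**Proof of Theorem 1.** Condition on the nonnull $p$-values and take $H=H_0$. By (C2) and the quantile transformation, we may write each null $p_i$ as a nondecreasing function of $U_i$ with $p_i\ge U_i$. Then $R$ and $R_0=R(w^0)\le R$ are nonincreasing in $U$.

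Let $D=\{R\ge r\}$. On $D$, we have $\mathrm{FDP}\le V(\alpha R)/R=\alpha X(\alpha R)$. Apply the upper bound of Lemma 2 to $B=\alpha(R\vee r)$ and cancel the contribution of $D^c$. This gives
$$E(\mathrm{FDP};D)\le\alpha E\{X(\alpha r);D\}.\tag{A.6}$$

Let $X_0$ be the process $X$ for the family $\{w^0\}$. Then $X_0\le X$, and $EX_0(b)=|H_0|/m$ for $b\le m$. Put $T=r$ on $D$ and $T=R_0\vee1$ on $D^c$. This variable is nonincreasing in $U$ and lies in $\{1,\dots,r\}$. Lemma 2 gives
$$EX_0(\alpha T)\le EX_0(\alpha)=EX_0(\alpha r).$$
Cancelling the contribution of $D$, we obtain
$$E(\mathrm{FDP};D^c)\le\alpha E\{X_0(\alpha T);D^c\}\le\alpha E\{X_0(\alpha r);D^c\}\le\alpha E\{X(\alpha r);D^c\}.$$
Adding this to (A.6) yields $\mathrm{FDR}\le\alpha EX(\alpha r)\le\alpha\Psi(\alpha r)$. ∎

**Proof of Theorem 2.** Make the first $s$ hypotheses nonnull with $p_i=0$. Let the other $p$-values be independent uniforms, and take $H=H_0$. Then
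$$N(b)=s+V(b),\qquad \Psi(b)-sw^*\le EX(b)\le\Psi(b).\tag{A.7}$$
Maximality of $R$ gives $R=N(\alpha R)$. On $\{R\ge r\}$, a matching procedure makes at least $R$ rejections, of which at most $s$ are correct. Therefore
$$\mathrm{FDP}\ge1-s/R=\alpha X(\alpha R)\qquad\text{on }\{R\ge r\}.\tag{A.8}$$

(a) Take $s=r-1$, $V=V(\alpha r)$ and $\mu=EV$. If $V\ge1$, then $k=r-1+V$ satisfies $k\ge r$ and $N(\alpha k)\ge k$. Thus $R\ge r-1+V$, and $\mathrm{FDP}\ge V/(r-1+V)$. By the Cauchy–Schwarz inequality and (A.2),
$$\mathrm{FDR}\ge\frac{\mu^2}{(r-1)\mu+EV^2}\ge\frac{\mu}{r+\mu}.$$
By (A.7), $\mu\ge ry$, which proves (a).

(b) Put $x=\alpha\Psi(\alpha r)$ and $s=\lceil r(1-x)+r^{2/3}\rceil+2$. For large $r$, we have $s\le2r\le m$, since $m\ge1/w^*\ge r^2$. By (A.7), $rx-2\le EV(\alpha r)\le r$. If $R<r$, then $V(\alpha r)<r-s$. Hence (A.2) gives
$$P(R<r)\le e^{-r^{1/3}/2}.$$

If $R>K$, then $V(\alpha k)\ge k-s$ for some $k>K$. Proposition 1(a) gives $EV(\alpha k)\le kx$. With $c=(1-x_0)/2$ and $r$ large,
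$$k-s-EV(\alpha k)\ge(1-x)(k-r)-r^{2/3}-3\ge c(k-r).$$
Also $k\le2r^{1/4}(k-r)$ for $k>K$. By (A.2),
$$P(R>K)\le\sum_{k>K}e^{-c^2(k-r)^2/(3k)}\le\sum_{k>K}e^{-c^2(k-r)/(6r^{1/4})}=O(e^{-r^{1/3}/2}).$$

Let $T=(R\vee r)\wedge K$ and $\mathcal G=\{r\le R\le K\}$. By (A.8),
$$\mathrm{FDR}\ge\alpha EX(\alpha T)-r^{-1}E\{V(\alpha K);\mathcal G^c\}.$$
Since $EV(\alpha K)^2\le K+K^2$, the last term is $O(e^{-r^{1/3}/4})$. By (A.5) and (A.7), $EX(\alpha T)\ge\Psi(\alpha K)-2rw^*-\Delta$. Thus
$$F\ge\alpha\Psi(\alpha K)-2\alpha rw^*-\alpha\Delta-Ce^{-r^{1/3}/4},\tag{A.9}$$
which is (b) in the form specified after Lemma 2. ∎

**Proof of Theorem 3.** Use the representation in the proof of Theorem 1. Put $B=\beta_{\tilde R}$, which is nonincreasing in $U$. Either $B=0$ or $B\ge A^2$. With $c(b)=\sqrt b/(\sqrt b+A)$ and $X(0)=0$, we have
$$\mathrm{FDP}\le q\,c(B)X(B).$$

For $l\ge0$, let $u_l=4^lA^2$. Let $M_l$ be the maximum of $X$ over $u_l$ and all $\beta_k\ge u_l$ with $k\le m$. By (4.1), $\Psi(u_l)\le2$. Lemma 3 then gives
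$$E(M_l-1)_+\le\frac{\kappa+2\sqrt2}{\sqrt{u_l}}\le\frac{2^{-l}}6.$$

The variable $M_l$ is nonincreasing in $U$, whereas $\mathrm I(B<u_{l+1})$ is nondecreasing. By Harris's inequality [10], oppositely monotone functions of independent variables are nonpositively correlated. Therefore
$$E[c(B)\{X(B)-1\}]\le\sum_{l\ge0}E\{(M_l-1)_+;B<u_{l+1}\}\le E\sum_{l\ge0}\frac{2^{-l}}6\,\mathrm I(B<u_{l+1}).$$

If $u_j\le B<u_{j+1}$, the last sum equals $2^{-j}/3$, and
$$1-c(B)\ge\frac1{2^{j+1}+1}\ge\frac{2^{-j}}3.$$
If $B=0$, the sum is $1/3$ and $1-c(B)=1$. In both cases the sum is at most $1-c(B)$. It follows that $E\{c(B)X(B)\}\le1$, so $\mathrm{FDR}\le q$.

For the second assertion, suppose that $w$ gives $k'\ge k$ rejections at level $q-A\sqrt{q/k}$. Since $\beta_{k'}\le qk'$,
$$\beta_{k'}\ge qk'-A\sqrt{qk'}\ge k'\bigl(q-A\sqrt{q/k}\bigr).$$
Thus $N(\beta_{k'})\ge k'$, and $\tilde R\ge k'$. ∎

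## Appendix B: Poisson and Gaussian limits for filtering

For $\mathcal W_\varepsilon$, we have $w^*\le1/(\varepsilon m)$ and $S\le1+\log(1/\varepsilon)$. Write
$$V_\infty(b)=\max_{\varepsilon\le t\le1}\Pi([0,t]\times[0,b/t]),\qquad X_\infty(b)=V_\infty(b)/b.$$

**Lemma 4.**

(a) *Let $H$ omit a fixed number of indices. As $m\to\infty$, the variables $V(b)$ converge jointly in distribution to $V_\infty(b)$ at any finite set of points $b$, with bounded second moments. In particular, $\Psi(b)\to\Psi_\varepsilon(b)$.*

(b) *$\Psi_\varepsilon$ is continuous on $[0,\infty)$, and $\sqrt b\{\Psi_\varepsilon(b)-1\}\to\kappa_\varepsilon$ as $b\to\infty$.*

(c) *If $b\to\infty$ and $\delta\downarrow0$, then*
$$E\sup_{1\le v\le1+\delta}\bigl|X_\infty(vb)-X_\infty(b)\bigr|=o(b^{-1/2}).$$

*Proof.* (a) The point process $\{(i/m,mU_i):i\in H\}$ converges to $\Pi$ on bounded subsets of $[0,1]\times[0,\infty)$. A set of points $(t_i,u_i)$ is counted by a single filter exactly when
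$$\Bigl(\max_it_i\vee\frac{\lceil\varepsilon m\rceil}{m}\Bigr)\max_iu_i\le b.$$
In the limit, equality occurs with probability zero. The continuous mapping theorem therefore applies. Second moments are bounded by (A.2) and $EV(b)\le bS$.

(b) By (a) and Proposition 1, $\Psi_\varepsilon$ is nonincreasing and $b\Psi_\varepsilon(b)$ is nondecreasing. This gives continuity on $(0,\infty)$. Let $Z$ be the number of Poisson points in the union of the rectangles, whose area is $b\{1+\log(1/\varepsilon)\}$. Then $\mathrm I(Z\ge1)\le V_\infty(b)\le Z$, which gives continuity at zero.

For large $b$, define
$$W_b(t,u)=b^{-1/2}\{\Pi([0,t]\times[0,bu])-btu\}\quad\text{on }[0,1]\times[0,2/\varepsilon].$$
By the multiparameter invariance principle [3], $W_b$ converges weakly to a continuous Brownian sheet $W$. Doob's inequality, applied in each parameter, gives $E\sup W_b^2\le32/\varepsilon$. For $1\le v\le2$,
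$$\sqrt b\{X_\infty(vb)-1\}=v^{-1}\max_{\varepsilon\le t\le1}W_b(t,v/t).\tag{B.1}$$
The process $W(t,1/t)$ has covariance $(t\wedge t')/(t\vee t')$, so it is $\xi$ in logarithmic time. Taking $v=1$ and using uniform integrability proves (b).

(c) As a process in $v$, (B.1) converges weakly to a process with continuous paths. Its oscillation over $[1,1+\delta]$ therefore tends to zero in probability. The bound on $E\sup W_b^2$ gives convergence in mean. ∎

**Proof of Theorem 4.** Part (a) follows from Theorems 1 and 2(a), Lemma 4(a) and $w^*\to0$. In part (b), $x\to0$, so the claim follows from (a) and the continuity of $\Psi_\varepsilon$.

For part (c), Lemma 4(b) gives
$$F^+(\alpha,r)\le\alpha\Psi_\varepsilon(\alpha r)=\alpha+\{\kappa_\varepsilon+o(1)\}\sqrt{\alpha/r}.$$
This quantity is eventually bounded away from one, so (A.9) applies for all large $m$.

Let $m\to\infty$ in (A.9). The term $2\alpha rw^*$ vanishes. By Lemma 4(a), $\Delta$ converges to its counterpart for $X_\infty$. Since $K/r\to1$, Lemma 4(c) shows that this limit is $o\{(\alpha r)^{-1/2}\}$. Finally, $\alpha\ge1/r$ eventually, so $e^{-r^{1/3}/4}=o(\sqrt{\alpha/r})$. Hence
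$$F^-(\alpha,r)\ge\alpha\Psi_\varepsilon(\alpha K)-o\bigl(\sqrt{\alpha/r}\bigr)=\alpha+\{\kappa_\varepsilon+o(1)\}\sqrt{\alpha/r}.$$
All lower bounds came from Theorem 2(a) and (A.9), so they hold for every matching procedure. ∎

## References

[1] Benjamini, Y. and Hochberg, Y. (1995). Controlling the false discovery rate: A practical and powerful approach to multiple testing. *J. R. Stat. Soc. Ser. B* **57** 289–300.

[2] Benjamini, Y. and Yekutieli, D. (2001). The control of the false discovery rate in multiple testing under dependency. *Ann. Statist.* **29** 1165–1188.

[3] Bickel, P. J. and Wichura, M. J. (1971). Convergence criteria for multiparameter stochastic processes and some applications. *Ann. Math. Statist.* **42** 1656–1670.

[4] Blanchard, G. and Roquain, E. (2008). Two simple sufficient conditions for FDR control. *Electron. J. Stat.* **2** 963–992.

[5] Boucheron, S., Lugosi, G. and Massart, P. (2000). A sharp concentration inequality with applications. *Random Structures Algorithms* **16** 277–292.

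[6] Boucheron, S., Lugosi, G. and Massart, P. (2013). *Concentration Inequalities.* Oxford Univ. Press.

[7] Bourgon, R., Gentleman, R. and Huber, W. (2010). Independent filtering increases detection power for high-throughput experiments. *Proc. Natl. Acad. Sci. USA* **107** 9546–9551.

[8] Durand, G. (2019). Adaptive $p$-value weighting with power optimality. *Electron. J. Stat.* **13** 3336–3385.

[9] Genovese, C. R., Roeder, K. and Wasserman, L. (2006). False discovery control with $p$-value weighting. *Biometrika* **93** 509–524.

[10] Harris, T. E. (1960). A lower bound for the critical probability in a certain percolation process. *Proc. Cambridge Philos. Soc.* **56** 13–20.

[11] Ignatiadis, N. and Huber, W. (2021). Covariate powered cross-weighted multiple testing. *J. R. Stat. Soc. Ser. B* **83** 720–751.

[12] Ignatiadis, N., Klaus, B., Zaugg, J. B. and Huber, W. (2016). Data-driven hypothesis weighting increases detection power in genome-scale multiple testing. *Nat. Methods* **13** 577–580.

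[13] Lei, L. and Fithian, W. (2018). AdaPT: An interactive procedure for multiple testing with side information. *J. R. Stat. Soc. Ser. B* **80** 649–679.

[14] Li, A. and Barber, R. F. (2019). Multiple testing with the structure-adaptive Benjamini–Hochberg algorithm. *J. R. Stat. Soc. Ser. B* **81** 45–74.

[15] Love, M. I., Huber, W. and Anders, S. (2014). Moderated estimation of fold change and dispersion for RNA-seq data with DESeq2. *Genome Biol.* **15** 550.

[16] Storey, J. D., Taylor, J. E. and Siegmund, D. (2004). Strong control, conservative point estimation and simultaneous conservative consistency of false discovery rates: A unified approach. *J. R. Stat. Soc. Ser. B* **66** 187–205.

[17] Zhao, H. and Zhang, J. (2014). Weighted $p$-value procedures for controlling FDR of grouped hypotheses. *J. Statist. Plann. Inference* **151–152** 90–106.
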